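\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\title{On the Volume Entropy of Finite Volume K\"ahler and Quaternionic-K\"ahler Manifolds}
\author{Claude}
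\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ledrappier and Wang characterized closed complex- and quaternionic-hyperbolic manifolds by the maximality of their volume entropy. We prove that both characterizations hold for complete manifolds of finite volume. We assume no upper bound on the curvature and nothing about the ends. We also show that almost maximal entropy forces a lower bound on the volume which is independent of the diameter. The proof uses special holonomy to control the Hessian of a weight on the universal cover, recovers the metric from the equidistribution of the gradients of its translates, and excludes collapse by a mass transport argument.
\end{abstract}

\tableofcontents

\section{Introduction}

By Bishop's theorem, balls in the universal cover of a closed $m$-manifold with $\Ric\geq-(m-1)$ grow with exponent at most $m-1$. Ledrappier and Wang \cite{LW10} proved that only hyperbolic manifolds attain this exponent. In the same paper they proved the corresponding theorems for closed K\"ahler manifolds with a lower bound on the bisectional curvature, and for closed quaternionic-K\"ahler manifolds. The Riemannian theorem was later given a short proof by Liu \cite{Liu11}, and was extended to compact metric measure spaces in \cite{CDN21}. Chen, Rong and Xu \cite{CRX19} showed that it is stable under a diameter bound. Examples of Schroeder and Shah \cite{SS18} show that a volume bound does not suffice for this stability.

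All of these results use compactness of the quotient. Without it, the measures which detect the entropy may escape into the ends. The entropy may also exceed the critical exponent of the fundamental group, even in finite volume and pinched negative curvature \cite{DPPS09}. Barthelm\'e, Marquis and Zimmer \cite{BMZ17} obtained a finite volume version of the Riemannian theorem by assuming bounded curvature and replacing the entropy with the critical exponent. Jin and Zhu \cite[Problem 6.5]{JZ26} recently asked whether rigidity holds in finite volume for the entropy itself. Their question is phrased for the Riemannian theorem. Here we settle the finite volume problem for the K\"ahler and quaternionic-K\"ahler theorems.

We use the following form of the entropy.

\begin{define}
Let $M$ be a complete connected Riemannian manifold with universal cover $X$, and let $p\in X$. The \emph{volume entropy} of $M$ is
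\[
h(M):=\limsup_{R\to\infty}\frac{\ln\Vol(B_R(p))}{R}.
\]
\end{define}

The spaces $\HH^n_\IC$ and $\HH^n_\IH$ are normalized to have sectional curvature in $[-4,-1]$. Their entropies are then $2n$ and $4n+2$.

\begin{theorem}\label{A}
Let $(M,g,J)$ be a complete finite volume K\"ahler manifold of complex dimension $n\geq2$. Suppose that every unit vector $v$ satisfies
\[
\sec(v,Jv)\geq-4,\qquad \Ric(v,v)-\sec(v,Jv)\geq-2(n-1).
\]
Then $h(M)\leq 2n$, with equality if and only if $M$ is holomorphically isometric to a quotient of $\HH^n_\IC$.
\end{theorem}

The curvature hypothesis is that of Ni and Zheng \cite{NZ18}. It holds when the bisectional curvature is at least that of $\HH^n_\IC$, which is the assumption in \cite{LW10}. In the quaternionic case one only has to fix the scale.

\begin{theorem}\label{B}
Let $M$ be a complete finite volume quaternionic-K\"ahler manifold of real dimension $4n\geq8$ and scalar curvature $-16n(n+2)$. Then $h(M)\leq4n+2$, with equality if and only if $M$ is isometric to a quotient of $\HH^n_\IH$.
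\end{theorem}

The two inequalities follow from known comparison theorems \cite{LiW05,NZ18,KLZ08}. Our contribution is the equality case. To our knowledge it is new for noncompact $M$ even when the curvature is bounded. Some finiteness hypothesis is needed: the asymptotically hyperbolic quaternionic-K\"ahler deformations of $\HH^n_\IH$ in \cite{LeB91,Biq00} have maximal entropy and are not symmetric.

Call $M$ \emph{admissible} if it satisfies the hypotheses of Theorem \ref{A} ($\IK=\IC$) or of Theorem \ref{B} ($\IK=\IH$). Closed manifolds are allowed. Fix $\IK$ and $n$, and set
\[
\HH:=\HH^n_\IK,\qquad d:=\dim_\IR\IK,\qquad m:=dn,\qquad Q:=m+d-2.
\]
Both theorems are consequences of a statement about sequences.

\begin{theorem}\label{C}
Let $M_i=\Gamma_i\backslash X_i$ be admissible, with $h(M_i)\to Q$. After passing to a subsequence, there are points $x_i\in M_i$, with lifts $\tilde x_i\in X_i$, and a discrete group $N$ of isometries of $\HH$ such that
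\[
\inf_i\Vol(B_1(x_i))>0,\qquad (X_i,\tilde x_i,\Gamma_i)\longrightarrow(\HH,o,N)
\]
in the pointed equivariant Gromov--Hausdorff topology.
\end{theorem}

\begin{corollary}\label{D}
There are $\epsilon(n),v(n)>0$ such that every admissible $M$ with $h(M)>Q-\epsilon(n)$ contains a unit ball of volume at least $v(n)$. Moreover, for each $D>0$ there is $\epsilon(n,D)>0$ such that every admissible $M$ with diameter at most $D$ and $h(M)>Q-\epsilon(n,D)$ is diffeomorphic to a closed $\IK$-hyperbolic manifold.
\end{corollary}

The second assertion is the analog of \cite[Theorem D]{CRX19} for these two holonomy groups.

In Section \ref{weight} we construct a weight $f=e^{-Qb}$ on $X$ whose sum over the deck group is almost constant in an $L^2$ sense. It takes the place of the stationary measure of \cite{LW10}; compare also \cite{JZ26}. In Section \ref{holonomy} we show that $b$ has, on average, the Hessian of a Busemann function of $\HH$. Section \ref{metric} deduces that $X$ is close to $\HH$ near most points, where ``most'' is measured by the weight. These points could still lie far out in the ends of $M$, and Section \ref{collapse} rules this out. The results stated above are proved in Section \ref{proofs}.

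\section{Comparison Geometry and the Model Spaces}\label{model}

Throughout, $M=\Gamma\backslash X$ is admissible, and functions on $M$ are identified with $\Gamma$-invariant functions on $X$. The letter $C$ denotes constants which depend only on $n$ and $\IK$. Subscripts indicate any further dependence.

Let $J_0$ be the identity. Let $J_1,\dots,J_{d-1}$ be the complex structure if $d=2$, and a local standard basis of the quaternionic structure if $d=4$. In both cases the tensor $\sum_aJ_a\otimes J_a$ is globally defined and parallel. Every unit vector $v$ satisfies
\begin{equation}\label{traces}
\sum_{a\geq1}\sec(v,J_av)\geq-4(d-1),\qquad
\Ric(v,v)-\sum_{a\geq1}\sec(v,J_av)\geq-(m-d).
\end{equation}
For $d=2$ this is our hypothesis. For $d=4$ both are equalities, by Berger's identities; see \cite{KLZ08}. In particular,
\[
\Ric\geq-K,\qquad K:=m+3d-4.
\]
The sphere of radius $t$ in $\HH$ has area $\mathcal A(t)=\Vol(S^{m-1})\sinh^{m-1}(t)\cosh^{d-1}(t)$ and mean curvature
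\[
\mathcal H(t)=2(d-1)\coth(2t)+(m-d)\coth(t)\geq Q.
\]

\begin{lemma}[\cite{LiW05,NZ18,KLZ08}]\label{laplace}
Let $r$ be the distance from any point of $X$. Then $\Delta r\leq\mathcal H(r)$ in the sense of distributions, and $\int_X\chi(r)\,dv\leq\int_0^\infty\chi(t)\mathcal A(t)\,dt$ for every Borel function $\chi\geq0$. In particular, $h(M)\leq Q$.
\end{lemma}

\begin{proof}
Along a minimal geodesic $c$, the normal bundle is the parallel orthogonal sum of the span of $J_1\dot c,\dots,J_{d-1}\dot c$ and its complement. Let $s_1$ and $s_2$ be the traces of $\Hess r$ on the two summands. The Riccati equation and \eqref{traces} give
\[
s_1'+\frac{s_1^2}{d-1}\leq4(d-1),\qquad s_2'+\frac{s_2^2}{m-d}\leq m-d.
\]
Hence $s_1\leq2(d-1)\coth(2r)$ and $s_2\leq(m-d)\coth(r)$. The usual treatment of the cut locus finishes the proof.
\end{proof}

The holonomy enters a second time through a divergence identity.

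\begin{lemma}\label{divB}
For a function $b$, set $B:=\frac1d\sum_{a=0}^{d-1}\Hess b\,(J_a\cdot,J_a\cdot)$. Then
\[
\Div B=\tfrac1d\nabla\Delta b+\kappa\nabla b,
\]
where $\kappa=0$ if $d=2$, and $\kappa=2(n-1)$ if $d=4$.
\end{lemma}

\begin{proof}
The term $a=0$ has divergence $\nabla\Delta b+\Ric(\nabla b)$. Let $\{e_j\}$ be an orthonormal frame. For $a\geq1$, skew symmetry of $J_a$ gives
\[
\sum_j(\nabla_{e_j}\Hess b)(J_ae_j,J_aY)=\frac12\sum_j\langle R(e_j,J_ae_j)\nabla b,J_aY\rangle.
\]
In the K\"ahler case this equals $-\Ric(\nabla b,Y)$. In the quaternionic case $\Ric=-4(n+2)g$ and $\frac12\sum_jR(e_j,J_ae_j)=4nJ_a$; see \cite[Chapter 14]{Bes87}. Thus $4\kappa=12n-4(n+2)$.
\end{proof}

We also need some standard facts about $\HH$; see for example \cite{Hel08}. For any tangent vector $v$ of $M$ or of $\HH$, define the symmetric tensor
\[
\mathsf A(v):=g-v\otimes v+\sum_{a\geq1}J_av\otimes J_av.
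\]
If $|v|=1$, then $\operatorname{tr}\mathsf A(v)=Q$ and $|\mathsf A(v)|^2=K$. Let $S$ be the unit sphere of $T_o\HH$, and let $\sigma$ be its uniform probability measure. For $v\in S$, let $b_v$ be the Busemann function with $b_v(o)=0$ and $\nabla b_v(o)=v$. Then
\begin{equation}\label{busemann}
\Hess b_v=\mathsf A(\nabla b_v).
\end{equation}
The harmonic function $e^{-Qb_v}$ is the Poisson kernel. A finite measure $\tau$ on $S$ is determined by its Poisson transform $\int e^{-Qb_v}d\tau(v)$, and the transform of $\sigma$ is $1$. Moreover, $e^{-Qb_v(y)}d\sigma(v)$ is the visual measure seen from $y$. Since these measures are permuted by the isometries of $\HH$, there is a function $\Xi$ with
\begin{equation}\label{Xi}
\int_Se^{-\frac Q2(b_v(y)+b_v(z))}d\sigma(v)=\Xi(\dist(y,z)).
\end{equation}
It is positive and satisfies $(\mathcal A\,\Xi')'=-\frac{Q^2}{4}\mathcal A\,\Xi$. Therefore $\Xi$ is strictly decreasing.

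\section{An Almost Harmonic Weight on the Universal Cover}\label{weight}

\subsection{A Radial Weight}

Fix $\epsilon\in(0,1)$ with $h(M)>Q-\frac\epsilon2$. Let $r$ be the distance from a point $p\in X$. For a large number $R$, to be chosen, set
\[
\varphi(t):=Qt+\epsilon\sqrt{1+(t-R)^2},\qquad F:=e^{-\varphi(r)},\qquad U:=\sum_{\gam{}\in\Gamma}F\circ\gamma.
\]
We have $|\varphi'-Q|\leq\epsilon$ and $0\leq\varphi''\leq\epsilon$, and $F$ is integrable by Lemma \ref{laplace}.

Choose $\rho\leq1$ so that the translates of $B_\rho(p)$ are disjoint. Lemma \ref{laplace}, applied at $x$, gives
\begin{equation}\label{supU}
U(x)\leq\frac{C}{\Vol(B_\rho(p))}\int_Xe^{-\varphi(\dist(x,y))}dv_y\leq\frac{C}{\epsilon\Vol(B_\rho(p))}.
\end{equation}
This bound does not depend on $R$. Both $\ln F$ and $\ln U$ are $(Q+1)$-Lipschitz. Put
\[
Z:=\int_MU^2dv=\int_XUF\,dv.
\]

\begin{lemma}\label{radial}
There is a choice of $R$ for which
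\[
\int_M|\nabla U|^2dv+\int_XU\,d|\Delta F|\leq C\epsilon Z.
\]
Here $|\Delta F|$ is the total variation of the measure $\Delta F$, and it has finite mass.
\end{lemma}

\begin{proof}
By Lemma \ref{laplace}, $w:=\mathcal H(r)dv-\Delta r$ is a nonnegative Radon measure. We compute
\[
\Delta F=\varphi'F\,w+\alpha F\,dv,\qquad \alpha:=\varphi'(\varphi'-\mathcal H)-\varphi'',\qquad|\alpha|\leq C(\epsilon+\mathcal H-Q).
\]
The functions $|\nabla F|$ and $\alpha F$ are integrable and $w\geq0$. Using cutoffs and monotone convergence, we may therefore pair this identity with any nonnegative bounded Lipschitz function. Pairing with $1$ shows that $|\Delta F|$ is finite. Pairing with $U$, and noting that $\int_X\langle\nabla U,\nabla F\rangle dv=\int_M|\nabla U|^2dv$, we obtain
\begin{equation}\label{energy}
\int_M|\nabla U|^2dv+\int_X\varphi'UF\,dw\leq C\epsilon Z+C\int_X(\mathcal H-Q)UF\,dv.
\end{equation}

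Now $F\leq e^{-\epsilon R}e^{-(Q-\epsilon)r}$ and $(\mathcal H(t)-Q)\mathcal A(t)\leq Ce^{(Q-2)t}$. So the last integral in \eqref{energy} is at most $Ce^{-\epsilon R}\sup U$. On the other hand, $\varphi$ is increasing and $M$ has finite volume, so
\[
Z\geq\frac{1}{\Vol(M)}\Big(\int_XF\,dv\Big)^2\geq\frac{e^{-2QR-2}\Vol(B_R(p))^2}{\Vol(M)}.
\]
Since $h(M)>Q-\frac\epsilon2$, the quantity $e^{\epsilon R}Z$ is unbounded as $R\to\infty$. By \eqref{supU} we can choose $R$ so that the last integral in \eqref{energy} is at most $\epsilon Z$. This bounds $\int|\nabla U|^2$, and also the integrals of $U$ against both parts of $|\Delta F|$.
\end{proof}

\subsection{Regularization}

The Hessian of $F$ is singular on the cut locus, so we smooth $F$ with a resolvent. Let $P_t$ be the heat semigroup of $X$. Since $\Ric\geq-K$, we have $P_t1=1$ and $|\nabla P_t\psi|\leq e^{Kt}P_t|\nabla\psi|$ for bounded Lipschitz $\psi$; see \cite{BGL14}.

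Suppose that $\psi>0$ and that $\ln\psi$ is $(Q+1)$-Lipschitz. Then
\begin{equation}\label{heat}
\tfrac12e^{-C_0t}\psi\leq P_t\psi\leq2e^{C_0t}\psi,
\end{equation}
where $C_0$ depends only on $n$ and $\IK$. Indeed, $\zeta:=\cosh((Q+1)\dist(x,\cdot))$ satisfies $\Delta\zeta\leq C_0\zeta$ by Lemma \ref{laplace}, so $P_t\zeta\leq e^{C_0t}\zeta$. As $\psi\leq2\psi(x)\zeta$, the upper bound at $x$ follows. The lower bound follows from $1\leq P_t\psi\cdot P_t(\psi^{-1})$.

Put $\lambda:=C_0+K+1$ and $\mathcal R:=\lambda\int_0^\infty e^{-\lambda t}P_t\,dt$. Define
\[
f:=\mathcal RF,\qquad b:=-\frac1Q\ln f,\qquad u:=\sum_{\gamma\in\Gamma}f\circ\gamma,\qquad q:=f-F.
\]
By \eqref{heat} and the gradient bound,
\begin{equation}\label{compare}
C^{-1}F\leq f\leq CF,\qquad C^{-1}U\leq u\leq CU,\qquad|\nabla f|\leq CF,\qquad\Delta f=\lambda q.
\end{equation}
Since $q$ is Lipschitz, $f$ belongs to $C^2\cap W^{3,2}_{loc}$.

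\begin{lemma}\label{smooth}
With $R$ as in Lemma \ref{radial},
\[
\int_XU|q|\,dv+\int_X\frac UF|\nabla q|^2dv\leq C\epsilon Z.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and compactly supported, with $|\chi|\leq U$. Then $|\mathcal R\chi|\leq CU$ by \eqref{heat}, and $\mathcal R\chi$ has bounded gradient and Laplacian. Hence
\[
\lambda\int_X\chi q\,dv=\int_XF\,\Delta\mathcal R\chi\,dv=\int_X\mathcal R\chi\,d(\Delta F)\leq C\epsilon Z.
\]
This bounds the first integral. For the second, pair $\Delta q=\lambda q\,dv-\Delta F$ with the bounded Lipschitz function $Uq/F$. Since $|q|+|\nabla q|\leq CF$ and $|\nabla(U/F)|\leq CU/F$, we get
\[
\int_X\frac UF|\nabla q|^2dv\leq C\int_XU\,d|\Delta F|+C\int_XU|q|\,dv\leq C\epsilon Z.\qedhere
\]
\end{proof}

Let $\IE$ denote the mean for the probability measure on $X$ proportional to $uf\,dv$. This measure projects to the probability measure $\mu$ on $M$ proportional to $u^2dv$.

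From now until the end of Section \ref{collapse}, we fix a sequence $M_i$ as in Theorem \ref{C} and carry out the construction above with $\epsilon_i\to0$. We often omit the index $i$, and all limits are taken as $i\to\infty$. The next proposition collects what we shall use.

\begin{proposition}\label{almost}
We have $|\nabla b|+|\Delta b|+|\nabla\ln u|\leq C$, and
\[
\IE\big[(|\nabla b|-1)^2+(\Delta b-Q)^2+|\nabla\ln u|^2\big]\longrightarrow0.
\]
\end{proposition}

\begin{proof}
The uniform bounds follow from \eqref{compare} and the identity
\[
\Delta b=Q|\nabla b|^2-\frac{\lambda q}{Qf}.
\]
It is therefore enough to prove convergence in probability. By \eqref{compare} we may use the measure $Z^{-1}UF\,dv$. For this measure, Lemma \ref{smooth} shows that $q/F$ and $|\nabla q|/F$ tend to zero. Since $|\nabla F|/F=\varphi'\to Q$, we get $|\nabla b|\to1$, and then $\Delta b\to Q$. Finally, by the two lemmas and the Cauchy--Schwarz inequality,
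\[
\int_MU|\nabla u|\,dv\leq\int_MU|\nabla U|\,dv+\int_XU|\nabla q|\,dv\leq C\sqrt\epsilon\,Z.\qedhere
\]
\end{proof}

\section{Hessian Estimates from Special Holonomy}\label{holonomy}

The Bochner formula bounds the mean square of $\Hess b$. This alone does not determine $\Hess b$, because the horospheres of $\HH$ are not umbilic. Lemma \ref{divB} supplies the missing inequality. For harmonic functions on K\"ahler manifolds, a similar combination of two integrations by parts was used by Munteanu \cite{Mun09}.

\begin{proposition}\label{hessian}
$\IE\,|\Hess b-\mathsf A(\nabla b)|^2\to0$.
\end{proposition}

\begin{proof}
Write $A:=\Hess b$ and $\nu:=\nabla b$. The vector field $Y_1:=A\nu-(\Delta b)\nu$ has
\[
\Div Y_1=|A|^2+\Ric(\nu,\nu)-(\Delta b)^2.
\]
Multiply by $\eta^2uf$, where $\eta$ is a cutoff with $0\leq\eta\leq1$ and $|\nabla\eta|\leq1$, and integrate by parts. The uniform bounds of Proposition \ref{almost} give $\IE[\eta^2|A|^2]\leq C+C\,\IE[\eta|A|]$. Hence $\IE|A|^2\leq C$. The same computation bounds the mean of $\Ric(\nu,\nu)$ from above, so $\Div Y_1$ is integrable.

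If $\IE|Y|^2\leq C$ and $\Div Y$ is integrable, then integration by parts and Proposition \ref{almost} yield
\begin{equation}\label{stokes}
\IE\Div Y=Q\,\IE\langle Y,\nu\rangle-\IE\langle Y,\nabla\ln u\rangle=Q\,\IE\langle Y,\nu\rangle+o(1).
\end{equation}
We apply this three times. The field $(|\nu|^2-1)\nu$ has divergence $2A(\nu,\nu)+(|\nu|^2-1)\Delta b$, so
\begin{equation}\label{first}
\IE A(\nu,\nu)=o(1).
\end{equation}
For $Y_1$, the right side of \eqref{stokes} is then $-Q^2+o(1)$, and we get
\begin{equation}\label{second}
\IE|A|^2=-\IE\Ric(\nu,\nu)+o(1)\leq K+o(1).
\end{equation}

Next, let $B$ be as in Lemma \ref{divB}. It is the orthogonal projection of $A$ onto the tensors invariant under the $J_a$. Thus $\langle A,B\rangle=|B|^2$ and $\operatorname{tr}B=\Delta b$. The field $B\nu-\frac1d(\Delta b)\nu$ has divergence $|B|^2+\kappa|\nu|^2-\frac1d(\Delta b)^2$. With $\beta:=\IE B(\nu,\nu)$, Equation \eqref{stokes} becomes
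\begin{equation}\label{third}
\IE|B|^2=Q\beta-\kappa+o(1).
\end{equation}
Set $\beta_0:=2(d-1)/d$ and $B_0:=g+(\beta_0-1)\sum_{a=0}^{d-1}J_a\nu\otimes J_a\nu$. Then
\[
\langle B,B_0\rangle=\Delta b+(d-2)B(\nu,\nu),\qquad\IE|B_0|^2=m-d+d\beta_0^2+o(1).
\]
Using \eqref{third}, we find
\begin{align*}
0\leq\IE|B-B_0|^2&=(m-d+2)\beta-\kappa-2Q+m-d+d\beta_0^2+o(1)\\
&=(m-d+2)(\beta-\beta_0)+o(1).
\end{align*}
For the last equality, the constant terms on both sides are $-2n$ if $d=2$, and $-6n+3$ if $d=4$. Therefore $d\beta\geq2(d-1)-o(1)$.

Finally, $\langle A,\mathsf A(\nu)\rangle=\Delta b-2A(\nu,\nu)+d\,B(\nu,\nu)$ and $\IE|\mathsf A(\nu)|^2\to K$. By \eqref{first} and \eqref{second},
\[
\IE|A-\mathsf A(\nu)|^2\leq2K-2\big(Q+2(d-1)\big)+o(1)=o(1).\qedhere
\]
\end{proof}

\section{Recovering the Metric}\label{metric}

\subsection{Equidistribution of Directions}

For $\gamma\in\Gamma$ and $y\in X$, set
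\[
b^\gamma:=b\circ\gamma,\qquad p_\gamma(y):=\frac{f(\gamma y)}{u(y)},\qquad E_\gamma:=\Hess b^\gamma-\mathsf A(\nabla b^\gamma).
\]
The numbers $p_\gamma(y)$ sum to one. Let $\sigma_y$ be the probability measure on $T_yX$ which gives mass $p_\gamma(y)$ to $\nabla b^\gamma(y)$. Let $W(y)$ be its $1$-Wasserstein distance from the uniform measure on the unit sphere of $T_yX$. The functions $W$ and
\[
\mathcal E:=\sum_\gamma p_\gamma|E_\gamma|
\]
descend to $M$. By Proposition \ref{hessian}, $\int_M\mathcal E\,d\mu\to0$.

\begin{lemma}\label{equi}
$\int_MW\,d\mu\to0$.
\end{lemma}

\begin{proof}
Define tensor valued polynomials $\Pi_k(v)$ by $\Pi_0:=1$ and
\[
\Pi_{k+1}(v)(Y,\dots):=-Q\langle v,Y\rangle\Pi_k(v)+(D\Pi_k)_v\big(\mathsf A(v)Y\big).
\]
Their coefficients are built from $g$ and $\sum J_a\otimes J_a$, and so are parallel. The tensors
\[
T_k:=\sum_\gamma(f\circ\gamma)\,\Pi_k(\nabla b^\gamma)
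\]
descend to $M$, and they satisfy
\[
T_1=\nabla u,\qquad|T_k|\leq C_ku,\qquad|\nabla T_k-T_{k+1}|\leq C_ku\,\mathcal E.
\]
Normalize $f$ so that $\int_Mu^2dv=1$. Then $\int_M|T_1|^2dv\to0$ by Proposition \ref{almost}. Integrating by parts on $M$, we get
\begin{align*}
\int_M|T_{k+1}|^2dv&=\int_M\langle\nabla T_k,T_{k+1}\rangle dv+o(1)\\
&\leq C_k\int_M|T_k||\nabla T_{k+1}|\,dv+o(1)\leq C_k\int_M|T_k|u\,dv+o(1).
\end{align*}
By induction, $T_k/u=\int\Pi_k\,d\sigma_y$ tends to zero in $L^2(\mu)$ for every $k\geq1$. The measures $\sigma_y$ are supported in balls of radius $C$, and $\int\big||v|-1\big|\,d\sigma_y(v)$ tends to zero in $L^1(\mu)$.

Identify $T_yX$ with $T_o\HH$ by an isometry which respects the complex or quaternionic structure. By compactness, it now suffices to show that a probability measure $\tau$ on $S$ with $\int\Pi_k\,d\tau=0$ for all $k\geq1$ equals $\sigma$. Let $\Phi$ be the Poisson transform of $\tau$. By \eqref{busemann}, $\nabla^k\Phi(o)=\int\Pi_k\,d\tau$. Since $\Phi$ is harmonic, it is real analytic, and so $\Phi\equiv1$. Hence $\tau=\sigma$.
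\end{proof}

Set $\theta:=W+\mathcal E+|\nabla\ln u|$, so that $\int_M\theta\,d\mu\to0$. For $L\geq1$ and $x\in M$, let $\Theta_L(x)$ be the mean of $\theta$ over the ball $B_L(\tilde x)\subset X$. The kernel
\[
\frac{u(y)^2}{\Vol(B_L(y))}\mathbf 1_{\{\dist(y,z)<L\}}
\]
on $\Gamma\backslash(X\times X)$ changes by a factor of at most $C_L$ when $y$ and $z$ are exchanged. This follows from the Bishop--Gromov inequality and $|\nabla\ln u|\leq C$. Thus
\[
\int_M\Theta_L\,d\mu\leq C_L\int_M\theta\,d\mu\longrightarrow0.
\]
A diagonal argument gives Borel sets $\Omega_i\subset M_i$ with
\begin{equation}\label{good}
\mu_i(\Omega_i)\to1,\qquad\sup_{\Omega_i}\Theta_L\to0\quad\text{for every }L.
\end{equation}

\subsection{Convergence to the Model}

We recover distances from the inner products of the unit vectors $(\sqrt{p_\gamma(y)})_\gamma\in\ell^2(\Gamma)$. Maps of this kind into a Hilbert sphere go back to Besson, Courtois and Gallot \cite{BCG95}. We use the segment inequality of Cheeger and Colding \cite[Theorem 2.11]{CC96}. It says that the mean of $\int_{[y,z]}\theta$ over pairs $y,z\in B_L(\tilde x)$ is at most $C_L\Theta_{2L}(x)$, where $[y,z]$ is a minimal geodesic.

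\begin{proposition}\label{GH}
If $x_i\in\Omega_i$, then $(X_i,\tilde x_i)$ converges to $(\HH,o)$ in the pointed Gromov--Hausdorff topology. Moreover, $u_i/u_i(x_i)\to1$ uniformly on $B_L(\tilde x_i)$ for every $L$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $(X_i,\tilde x_i)$ converges to a space $(Y,y^0)$. Let $y^0,y^1,\dots$ be dense in $Y$. We can choose points $y^j_i\to y^j$, and minimal geodesics between them, so that
\begin{equation}\label{segments}
\theta(y_i^j)+\int_{[y_i^j,y_i^k]}\theta\longrightarrow0\qquad\text{for all }j,k.
\end{equation}
To do this, pick the first $l$ points independently and uniformly in $\delta$-balls about given approximations. For fixed $l$ and $\delta$, the means of the quantities in \eqref{segments} tend to zero, by \eqref{good}, the Bishop--Gromov inequality and the segment inequality. Then let $l\to\infty$ and $\delta\to0$ sufficiently slowly.

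Since $\theta\geq|\nabla\ln u|$, we get $u(y_i^j)/u(y_i^0)\to1$. The functions $\ln u_i$ are uniformly Lipschitz, so the second assertion follows.

\medskip
\noindent\emph{The functions $b^\gamma$ along a segment.}
Let $c$ be a unit speed minimal geodesic of length $\ell\leq L$ from $y$ to $z$. Fix an isometry $\iota:T_yX\to T_o\HH$ which respects the complex or quaternionic structure. Put
\[
c^*(t):=\exp_o(t\,\iota\dot c(0)),\qquad z^*:=c^*(\ell),
\]
and let $v_\gamma\in S$ be a unit vector nearest to $\iota\nabla b^\gamma(y)$. Along $c$, the field $V=\nabla b^\gamma$ satisfies
\[
\nabla_tV=\mathsf A(V)\dot c+E_\gamma\dot c.
\]
By \eqref{busemann}, the field $\nabla b_{v_\gamma}$ along $c^*$ satisfies the same equation without the last term. In parallel frames matched by $\iota$, the two equations have the same constant coefficients. Both solutions are bounded by $C$. Gronwall's inequality and one further integration give
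\[
|b^\gamma(z)-b^\gamma(y)-b_{v_\gamma}(z^*)|\leq C_L\Big(\big||\nabla b^\gamma(y)|-1\big|+\int_c|E_\gamma|\Big).
\]
The weights $p_\gamma$ vary along $c$ by a factor of at most $C_L$. Hence
\begin{equation}\label{ode}
\sum_\gamma p_\gamma(y)\,|b^\gamma(z)-b^\gamma(y)-b_{v_\gamma}(z^*)|\leq C_L\Big(\theta(y)+\int_c\theta\Big).
\end{equation}
Also, the law of $v_\gamma$ under the weights $p_\gamma(y)$ is within $2W(y)$ of $\sigma$.

\medskip
\noindent\emph{The limit embeds in $\HH$.}
Let $y,z_1,z_2$ be three of the sequences $y_i^j$, not necessarily distinct. Form $z_1^*$ and $z_2^*$ from the base point $y$, using the same $\iota$. We have
\[
p_\gamma(z)=p_\gamma(y)\frac{u(y)}{u(z)}e^{-Q(b^\gamma(z)-b^\gamma(y))},
\]
and the exponents are uniformly bounded. So \eqref{segments}, \eqref{ode} and \eqref{Xi} imply
\begin{equation}\label{affinity}
\sum_\gamma\sqrt{p_\gamma(z_1)p_\gamma(z_2)}=\Xi(\dist(z_1^*,z_2^*))+o(1).
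\end{equation}
The left side does not involve $y$. If we take $y=z_1$, the right side is $\Xi(\dist(z_1,z_2))+o(1)$. From now on take $y=y_i^0$. As $\Xi$ is continuous and strictly decreasing, we conclude that
\[
\dist(z_1^*,z_2^*)-\dist(z_1,z_2)\longrightarrow0.
\]
Along a further subsequence, each $(y_i^j)^*$ converges in $\HH$. Sending $y^j$ to this limit defines a distance preserving map $\Psi:Y\to\HH$ with $\Psi(y^0)=o$.

\medskip
\noindent\emph{The embedding is onto.}
Fix $v\in S$ and $t>0$. Under the weights $p_\gamma(y_i^0)$, the vectors $v_\gamma$ become uniformly distributed, and the errors in \eqref{ode} tend to zero in probability for each $z=y_i^j$. The mean of $\big||\nabla b^\gamma|-1\big|$ over $B_L(\tilde x_i)$ also tends to zero in probability, since its average over $\gamma$ is at most $C_L\Theta_L(x_i)$. We can therefore select $\gamma_i\in\Gamma_i$ so that $v_{\gamma_i}\to v$ and all of these errors tend to zero. Then the uniformly Lipschitz functions
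\[
\hat b_i:=b^{\gamma_i}-b^{\gamma_i}(y_i^0)
\]
converge to $b_v\circ\Psi$, and $|\nabla\hat b_i|\to1$ in mean on $B_L(\tilde x_i)$ for every $L$.

Let $\phi_s$ be the flow of $\nabla\hat b_i$. It has speed at most $C$, and it distorts volume by a factor of at most $e^{Cs}$, because $|\Delta\hat b_i|\leq C$. So for every $\delta>0$ the function
\[
z\longmapsto\int_0^t\big||\nabla\hat b_i|-1\big|(\phi_sz)\,ds
\]
tends to zero in mean on $B_\delta(y_i^0)$. Choose $z_i\to y^0$ at which it tends to zero. Then
\[
\dist(z_i,\phi_tz_i)\leq t+o(1),\qquad\hat b_i(\phi_tz_i)\to t.
\]
A limit point $z\in Y$ of $\phi_tz_i$ satisfies $\dist(o,\Psi z)\leq t$ and $b_v(\Psi z)=t$. The only such point of $\HH$ is $\exp_o(tv)$. Hence $\Psi$ is onto.
\end{proof}

\section{Ruling Out Collapse}\label{collapse}

Proposition \ref{GH} concerns the universal covers. We now show that the measures $\mu_i$ cannot concentrate where the quotients are thin. If they did, the deck groups would converge to a random subgroup of positive dimension of the isometry group of $\HH$. The contradiction we obtain is a form of the Borel density theorem for invariant random subgroups \cite{ABB17}. We give a direct proof.

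Let $\mathfrak g$ be the Lie algebra of the isometry group of $\HH$. It is simple. Each $y\in\HH$ determines a Cartan decomposition $\mathfrak g=\mathfrak k_y\oplus\mathfrak p_y$. Together with the Killing form, this gives Euclidean norms $|\cdot|_y$ on $\mathfrak g$ and on its exterior powers. For a subspace $\mathfrak n\subset\mathfrak g$ of dimension $k$, choose $\xi\neq0$ in $\Lambda^k\mathfrak n$ and set
\[
\Lambda(\mathfrak n,y,z):=\ln|\xi|_z-\ln|\xi|_y.
\]
This function is antisymmetric in $y$ and $z$, is invariant under isometries, and is bounded by $C\dist(y,z)$.

\begin{lemma}\label{drift}
If $0\neq\mathfrak n\neq\mathfrak g$, then $\int_{B_1(y)}\Lambda(\mathfrak n,y,z)\,dv_z>0$.
\end{lemma}

\begin{proof}
Let $T\in\mathfrak p_y$ and $z_\pm:=\exp(\pm T)y$. The operator $\ad T$ is symmetric on $\Lambda^k\mathfrak g$ for the norm $|\cdot|_y$. Hence
\[
|\xi|_y^2=\langle e^{-\ad T}\xi,e^{\ad T}\xi\rangle_y\leq|\xi|_{z_+}|\xi|_{z_-}.
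\]
Equality holds only if $\xi$ is an eigenvector of $\ad T$, that is, only if $[T,\mathfrak n]\subset\mathfrak n$. This cannot hold for all $T\in\mathfrak p_y$, since $\mathfrak p_y$ generates $\mathfrak g$ and $\mathfrak n$ is not an ideal. So the inequality is strict for $T$ outside a proper linear subspace. The geodesic symmetry at $y$ exchanges $z_+$ and $z_-$ and preserves volume, and the lemma follows.
\end{proof}

We use three results on complete $m$-manifolds with $\Ric\geq-K$.

\begin{enumerate}
\item[(a)] A sequence of such pointed manifolds, equipped with closed groups of isometries, has a subsequence which converges in the pointed equivariant Gromov--Hausdorff topology. The quotients converge to the quotient of the limit \cite[Section 3]{FY92}.
\item[(b)] If balls in such manifolds converge to a ball in a smooth $m$-manifold, then their volumes converge to its volume \cite{Col97}.
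\item[(c)] There are $\epsilon_0>0$ and $k_0$, depending only on $m$ and $K$, with the following property. The subgroup of the fundamental group generated by the loops of length less than $\epsilon_0$ at a point has a subgroup of index at most $k_0$ which is nilpotent of step at most $m$ \cite[Theorem 1]{KW11}.
\end{enumerate}

\begin{proposition}\label{thick}
Along a subsequence, there are points $x_i\in\Omega_i$ for which $\Vol(B_1(x_i))$ is bounded away from zero.
\end{proposition}

\begin{proof}
Suppose instead that $\sup_{x\in\Omega_i}\Vol(B_1(x))\to0$.

Let $\mathcal X$ be the closure of the set of triples $(X_i,y,\Gamma_i)$, with $y\in X_i$, in the pointed equivariant Gromov--Hausdorff topology. It is compact and metrizable. Define $\mathcal X'$ in the same way, using quadruples $(X_i,y,z,\Gamma_i)$ with $\dist(y,z)\leq1$. Let $\mathbf P_i$ be the law of $(X_i,\tilde x,\Gamma_i)$ when $x$ has law $\mu_i$. Let $\mathbf P_i'$ be the law of $(X_i,\tilde x,z,\Gamma_i)$ when, in addition, $z$ is uniform in $B_1(\tilde x)$. Pass to a subsequence along which $\mathbf P_i\to\mathbf P$ and $\mathbf P_i'\to\mathbf P'$ weakly.

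By \eqref{good}, every point of the support of $\mathbf P$ is a subsequential limit of triples based at lifts of points $x_i\in\Omega_i$. By Proposition \ref{GH} it has the form $(\HH,y,N)$, with $N$ a closed group of isometries. We claim that the Lie algebra $\mathfrak n$ of $N$ satisfies
\begin{equation}\label{proper}
0\neq\mathfrak n\neq\mathfrak g.
\end{equation}
If $N$ were discrete, the limit $N\backslash\HH$ of $(M_i,x_i)$ would be a smooth $m$-manifold on a dense open set. By (b), $\Vol(B_1(x_i))$ would not tend to zero. So $\mathfrak n\neq0$.

By (c), the elements of $\Gamma_i$ which move $\tilde x_i$ by less than $\epsilon_0$ satisfy the law
\[
[g_0^e,[g_1^e,\dots,[g_{m-1}^e,g_m^e]\dots]]=1,\qquad e:=k_0!.
\]
This law passes to the elements of $N$ near the identity. Hence $\mathfrak n$ is nilpotent, and \eqref{proper} follows.

Next we identify $\mathbf P'$. Along any sequence of triples converging to some $(\HH,y,N)$, the Riemannian measures converge, by (b). So for a continuous function on $\mathcal X'$, its means over $z$ in the unit ball converge to its mean over $z\in B_1(y)\subset\HH$. By Skorokhod's representation theorem, $\mathbf P'$ is obtained by choosing $(\HH,y,N)$ according to $\mathbf P$, and then choosing $z$ uniformly in $B_1(y)$.

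The measure $\mathbf P_i'$ is the image of the probability measure on $\Gamma_i\backslash(X_i\times X_i)$ whose density is proportional to
\[
\frac{u(y)^2}{\Vol(B_1(y))}\mathbf 1_{\{\dist(y,z)<1\}}.
\]
Suppose that $y$ lies over $\Omega_i$ and $\dist(y,z)<1$. Then $u(z)/u(y)\to1$ uniformly by Proposition \ref{GH}, and $\Vol(B_1(z))/\Vol(B_1(y))\to1$ uniformly by (b). So exchanging $y$ and $z$ changes this measure by $o(1)$ in total variation. Therefore $\mathbf P'$ is invariant under the exchange of $y$ and $z$.

Finally, $\Lambda(\mathfrak n,y,z)$ is a bounded Borel function of $(\HH,y,z,N)$. Indeed, the relation $\exp(\IR T)\subset N$ is closed in $(T,N)$, so $\mathfrak n$ depends measurably on $N$. By antisymmetry, the integral of $\Lambda$ against $\mathbf P'$ is zero. By \eqref{proper} and Lemma \ref{drift}, it is positive. This contradiction proves the proposition.
\end{proof}

\section{Rigidity and Stability}\label{proofs}

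\begin{proof}[Proof of Theorem \ref{C}]
Take $x_i\in\Omega_i$ as in Proposition \ref{thick}, with $\Vol(B_1(x_i))\geq v>0$. By Proposition \ref{GH} and (a), a subsequence of $(X_i,\tilde x_i,\Gamma_i)$ converges to a triple $(\HH,o,N)$. The Dirichlet domain at $\tilde x_i$ meets $B_1(\tilde x_i)$ in a set of volume at least $v$. Counting its translates gives
\[
\#\{\gamma\in\Gamma_i:\dist(\tilde x_i,\gamma\tilde x_i)\leq L\}\leq\frac{\Vol(B_{L+1}(\tilde x_i))}{v}\leq\frac{C_L}{v}.
\]
So only finitely many elements of $N$ move $o$ by less than $L$, and $N$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The inequality $h(M)\leq Q$ is part of Lemma \ref{laplace}, and quotients of $\HH$ have entropy $Q$.

Suppose that $h(M)=Q$, and apply Theorem \ref{C} to the constant sequence $M_i=M$. Since $M$ is complete and has finite volume, $\Vol(B_1(x))\to0$ as $x$ leaves every compact set. Hence the points $x_i$ stay in a compact set, and a subsequence converges to some $x\in M$. Then $(X,\tilde x_i)$ converges both to $(X,\tilde x)$ and to $(\HH,o)$, so $X$ is isometric to $\HH$.

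In the K\"ahler case, $J$ is parallel and so commutes with the holonomy group $U(n)$. It is therefore the standard complex structure up to sign. The two signs are exchanged by an isometry of $\HH^n_\IC$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
If the first assertion failed, there would be a sequence with $h(M_i)\to Q$ and $\sup_x\Vol(B_1(x))\to0$. This contradicts Theorem \ref{C}.

For the second assertion, let $M_i$ have diameter at most $D$ and $h(M_i)\to Q$. By Theorem \ref{C}, a subsequence converges to a compact orbifold $N\backslash\HH$, and all unit balls of $M_i$ have volume at least some $v>0$. We check that $N$ acts freely.

Let $y_i\to y\in N\backslash\HH$. By \cite[Corollary 2.2]{CRX19}, there is $\eta\in(0,\frac12)$, depending only on $m$, $K$ and $v$, with the following property. Suppose that, in the universal cover of $B_\rho(y_i)$, the $\rho$-ball about a lift of $y_i$ has at least $1-\eta$ times the volume allowed by Bishop's inequality. Then the limit of the deck groups of these covers acts freely near the base point.

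That $\rho$-ball maps onto $B_\rho(\tilde y_i)\subset X_i$ by a local isometry. By (b), the volume hypothesis therefore holds for small $\rho$ and large $i$. So a neighborhood of $y$ is isometric to a neighborhood of the base point in the limit of the local covers. By the Bishop--Gromov inequality and volume convergence \cite{CC97}, the volume density of $N\backslash\HH$ at $y$ is at least $1-\eta$. An orbifold singularity has density at most $\frac12$. Hence $N\backslash\HH$ is a smooth closed manifold, and $M_i$ is diffeomorphic to it for large $i$ by \cite[Theorem A.1.12]{CC97}.
\end{proof}

\begin{remark}
The argument also applies with $d=1$, when \eqref{traces} reads $\Ric\geq-(m-1)$. In that case $\beta_0=0$, and \eqref{first} replaces the use of Lemma \ref{divB}. This is the case in which the question of \cite{JZ26} was phrased.
\end{remark}

\begin{thebibliography}{DPPS09}

\bibitem[ABB+17]{ABB17} M. Ab\'ert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault, I. Samet, On the growth of $L^2$-invariants for sequences of lattices in Lie groups. \emph{Ann. of Math.} \textbf{185} (2017).

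\bibitem[BGL14]{BGL14} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem[BMZ17]{BMZ17} T. Barthelm\'e, L. Marquis, A. Zimmer, Entropy rigidity of Hilbert and Riemannian metrics. \emph{Int. Math. Res. Not.} (2017). arXiv:1508.07474.

\bibitem[Bes87]{Bes87} A. L. Besse, \emph{Einstein Manifolds}. Springer, 1987.

\bibitem[BCG95]{BCG95} G. Besson, G. Courtois, S. Gallot, Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative. \emph{Geom. Funct. Anal.} \textbf{5} (1995).

\bibitem[Biq00]{Biq00} O. Biquard, M\'etriques d'Einstein asymptotiquement sym\'etriques. \emph{Ast\'erisque} \textbf{265} (2000).

\bibitem[CC96]{CC96} J. Cheeger, T. H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.} \textbf{144} (1996).

\bibitem[CC97]{CC97} J. Cheeger, T. H. Colding, On the structure of spaces with Ricci curvature bounded below. I. \emph{J. Differential Geom.} \textbf{46} (1997).

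\bibitem[CRX19]{CRX19} L. Chen, X. Rong, S. Xu, Quantitative volume space form rigidity under lower Ricci curvature bound I. \emph{J. Differential Geom.} \textbf{113} (2019). arXiv:1604.06986.

\bibitem[Col97]{Col97} T. H. Colding, Ricci curvature and volume convergence. \emph{Ann. of Math.} \textbf{145} (1997).

\bibitem[CDN+21]{CDN21} C. Connell, X. Dai, J. N\'u\~nez-Zimbr\'on, R. Perales, P. Su\'arez-Serrato, G. Wei, Maximal volume entropy rigidity for $\mathsf{RCD}^*(-(N-1),N)$ spaces. \emph{J. Lond. Math. Soc.} \textbf{104} (2021).

\bibitem[DPPS09]{DPPS09} F. Dal'Bo, M. Peign\'e, J.-C. Picaud, A. Sambusetti, On the growth of nonuniform lattices in pinched negatively curved manifolds. \emph{J. Reine Angew. Math.} \textbf{627} (2009).

\bibitem[FY92]{FY92} K. Fukaya, T. Yamaguchi, The fundamental groups of almost nonnegatively curved manifolds. \emph{Ann. of Math.} \textbf{136} (1992).

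\bibitem[Hel08]{Hel08} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}. Second edition, Amer. Math. Soc., 2008.

\bibitem[JZ26]{JZ26} K. Jin, B. Zhu, McKean rigidity for cocompact negatively curved manifolds and the $p$-Laplacian. arXiv:2608.00944.

\bibitem[KW11]{KW11} V. Kapovitch, B. Wilking, Structure of fundamental groups of manifolds with Ricci curvature bounded below. arXiv:1105.5955.

\bibitem[KLZ08]{KLZ08} S. Kong, P. Li, D. Zhou, Spectrum of the Laplacian on quaternionic K\"ahler manifolds. \emph{J. Differential Geom.} \textbf{78} (2008).

\bibitem[LeB91]{LeB91} C. LeBrun, On complete quaternionic-K\"ahler manifolds. \emph{Duke Math. J.} \textbf{63} (1991).

\bibitem[LW10]{LW10} F. Ledrappier, X. Wang, An integral formula for the volume entropy with applications to rigidity. \emph{J. Differential Geom.} \textbf{85} (2010). arXiv:0911.0370.

\bibitem[LiW05]{LiW05} P. Li, J. Wang, Comparison theorem for K\"ahler manifolds and positivity of spectrum. \emph{J. Differential Geom.} \textbf{69} (2005).

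\bibitem[Liu11]{Liu11} G. Liu, A short proof to the rigidity of volume entropy. \emph{Math. Res. Lett.} \textbf{18} (2011).

\bibitem[Mun09]{Mun09} O. Munteanu, A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds. \emph{J. Differential Geom.} \textbf{83} (2009).

\bibitem[NZ18]{NZ18} L. Ni, F. Zheng, Comparison and vanishing theorems for K\"ahler manifolds. \emph{Calc. Var. Partial Differential Equations} \textbf{57} (2018).

\bibitem[SS18]{SS18} V. Schroeder, H. Shah, Almost maximal volume entropy. \emph{Arch. Math.} \textbf{110} (2018).

\end{thebibliography}

\end{document}
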